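\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}

\title{Running time and self-adjointness of characteristic quantum clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic time operator $\T$ of a discrete Hamiltonian is known to give the parametric time, on average, near a set of times of measure zero. We show that it tells the time over almost the whole of a period. For polynomially bounded energies $E_s$ with eventually monotone spacings, we construct states in the canonical domain on which the unprojected operator reads the time modulo a period, with arbitrarily small dispersion, outside an arbitrarily small fraction of that period. The uncertainty product stays arbitrarily close to $\hbar/2$. The maximal length of an arbitrarily accurate run is exactly $2\pi\hbar/\lim_s(E_{s+1}-E_s)$, which may be infinite. We also determine when the clock observable is self-adjoint. The operator $\T$ is essentially self-adjoint whenever $\sum_sE_s/s^2$ diverges. If the spacings are eventually monotone and the series converges, then $\T$ has no self-adjoint extension. This settles the open case $E_s=as^\alpha+b$, $1/2<\alpha<1$, and disproves the claim that $\sum_sE_s^{-2}<\infty$ suffices for essential self-adjointness.

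\medskip\noindent
keywords: quantum clock, characteristic time operator, time-energy uncertainty relation, deficiency indices
\end{abstract}

\section{Introduction}

The time-energy canonical commutation relation (TECCR)
\begin{equation}
 [\T,\Ham]=i\hbar
\end{equation}
expresses the requirement that an observable $\T$ advance at unit rate under the evolution $\U_t=\exp(-it\Ham/\hbar)$. Pauli's argument was long taken to exclude self-adjoint solutions when $\Ham$ is semibounded. The oscillator phase operator \cite{GW,Galindo} and the analysis of Galapon \cite{GalPauli} showed that such solutions exist once the relation is imposed only on a subspace, the canonical domain. Galapon then attached a \emph{characteristic} time operator to every non-degenerate discrete Hamiltonian with $\sum_sE_s^{-2}<\infty$ \cite{Gal}. Its canonical domain is dense but is not preserved by the evolution, and Hall argued that the operator is unsuitable as a time observable \cite{Hall}.

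Farrales and Galapon \cite{FG}, developing a suggestion in \cite{GalMissing}, gave a local answer to this objection. The evolution returns the canonical domain to itself on a set $\mathscr T$ of measure zero, the time invariant set. Near $\mathscr T$, the expectation value of $\T$ follows the parametric time to first order, and a two-dimensional projection of $\T$ saturates the uncertainty relation. Their later treatment of finite-dimensional canonical pairs is local in the same sense \cite{FG2}.

Two problems remain. The first is whether $\T$ is a clock in the sense of Garrison and Wong \cite{GW}, who ask that a measurement return the time with negligible dispersion. In the two-level clock of \cite{FG}, the standard deviation at a tick equals the largest possible reading. Accurate clocks are known for equally spaced levels, namely the oscillator clock of \cite{GW} and the finite-dimensional Gaussian clock of Woods, Silva and Oppenheim \cite{WSO}. Our states are modeled on these wave packets. For unequal spacings, however, there need be no exact recurrence, and $\T$ may be unbounded.

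The second problem is whether $\T$ is self-adjoint. Essential self-adjointness under the sole condition $\sum_sE_s^{-2}<\infty$ is asserted in \cite{Gal} and used in \cite{FG}. Arai and Matsuzawa \cite{AM} gave conditions for $\T$ to be bounded and showed that it is unbounded when the spacings have infimum zero. Hiroshima and Teranishi \cite{HT} list self-adjointness for $E_s=as^\alpha+b$, $1/2<\alpha<1$, as unknown. They also record Arai's remark \cite[Remark 4.7]{Arai} that no unbounded self-adjoint example had been constructed. They obtain self-adjoint operators by adding powers of $\Ham$ to $\T$, which leaves the question for $\T$ itself open.

In this paper we solve both problems for spectra of polynomial growth with eventually monotone spacings. Section~\ref{sec:setup} fixes the notation. In Section~\ref{sec:mean} we find, for an arbitrary spectrum, how long the expectation value can follow the time. In Sections~\ref{sec:blocks} and \ref{sec:states} we construct clock states that replace the neighborhoods of $\mathscr T$ by almost whole periods, and we obtain the exact running time (Results~\ref{res:clock} and \ref{res:run}). In Section~\ref{sec:sa} we show that self-adjointness is decided by the series $\sum_sE_s/s^2$ (Result~\ref{res:sa}). Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses the results.

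\section{Characteristic time operator and its level spacings}\label{sec:setup}

We set $\hbar=1$ and fix a unit of time. Let $\Ham\ket s=E_s\ket s$, where the $\ket s$, $s\ge0$, form an orthonormal basis. We assume throughout that
\begin{equation}\label{eq:adm}
 1\le E_0<E_1<\cdots,\qquad \sum_sE_s^{-2}<\infty .
\end{equation}
The condition $E_0\ge1$ only fixes the zero of energy. We identify a vector $\varphi$ with its sequence of coefficients $\varphi_s$. On the space $\D_\T$ of finitely supported sequences, the characteristic time operator is the symmetric operator
\begin{equation}\label{eq:T}
 \T=i\K,\qquad (\K\varphi)_s=\sum_{j\ne s}\frac{\varphi_j}{E_s-E_j}.
\end{equation}
It satisfies the TECCR on the dense canonical domain \cite{Gal}
\begin{equation}
 \D_c=\Big\{\varphi\in\D_\T:\ \sum_s\varphi_s=0\Big\}.
\end{equation}
More generally, inserting \eqref{eq:T} gives, for every $\varphi\in\D_\T$,
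\begin{equation}\label{eq:comm}
 i\big(\langle\Ham\varphi,\T\varphi\rangle-\langle\T\varphi,\Ham\varphi\rangle\big)
 =\|\varphi\|^2-\Big|\sum_s\varphi_s\Big|^2 .
\end{equation}

We write $d_s=E_{s+1}-E_s$ for the spacings and $\rho_s=1/d_s$ for the local density of levels. If $\inf d_s>0$, then $\|\T\|\le\pi/\inf d_s$ by the Montgomery--Vaughan inequality \cite{MV}. Otherwise $\T$ is unbounded, since its matrix elements are.

We call the spectrum \emph{regular} if $d_s$ is monotone from some index on. Then $\rho_\infty=\lim\rho_s$ exists in $[0,\infty]$. If $d_j$ is non-increasing for $j\ge s$, then
\begin{equation}\label{eq:rhoE}
 \frac{\rho_s}{E_s}=\rho_s\sum_{j\ge s}\frac{d_j}{E_jE_{j+1}}\le\sum_{j\ge s}E_j^{-2},
\end{equation}
and the right side tends to zero as $s\to\infty$.

For a unit vector $\varphi$, let $\langle\T\rangle_t$ and $\Delta T(t)$ be the mean and standard deviation of $\T$ in $\U_t\varphi$. The mean square deviation of the reading from a value $\tau$ is
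\begin{equation}\label{eq:mse}
 \|(\T-\tau)\U_t\varphi\|^2=\big(\langle\T\rangle_t-\tau\big)^2+\Delta T(t)^2 .
\end{equation}
We define the \emph{running time} $L_*$ as the supremum of the $L>0$ for which
\begin{equation}
 \inf_{\varphi\in\D_c,\ \|\varphi\|=1}\ \max_{|t|\le L/2}\|(\T-t)\U_t\varphi\|=0,
\end{equation}
with $L_*=0$ if there is no such $L$.

\section{A clock over almost the whole period}

\subsection{Expectation value}\label{sec:mean}

We begin with the mean reading, for which no regularity is needed. Let $\varphi\in\D_\T$ be a unit vector and put $f(t)=\sum_s\varphi_se^{-iE_st}$. Up to a reflection of $t$, $|f|^2$ is Hall's canonical time density \cite{Hall}. Applying \eqref{eq:comm} to $\U_t\varphi$ and integrating, we obtain
\begin{equation}\label{eq:lag}
 \langle\T\rangle_t=\langle\T\rangle_0+t-\int_0^t|f(u)|^2\,du .
\end{equation}
We use this to compute the least bias on a window of length $L$,
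\[
 \mathcal E(L)=\inf_{\varphi\in\D_c,\ \|\varphi\|=1}\ \max_{|t|\le L/2}|\langle\T\rangle_t-t| .
\]
The state $2^{-1/2}(\ket{s+1}-\ket s)$ has $\langle\T\rangle_t=\sin(d_st)/d_s$, as in \cite{FG}. Hence $\mathcal E(L)=0$ for all $L$ if $\inf d_s=0$.

Suppose now that $\inf d_s>0$. Let $\lambda(L)$ be the infimum over unit vectors of the form $Q_L(\varphi)=\int_{-L/2}^{L/2}|f|^2dt$, and let
\[
 D^+=\lim_{r\to\infty}\frac1r\sup_x\#\{s:E_s\in[x,x+r]\}.
\]
We use the following theorem of Ingham, Beurling and Kahane \cite{Kahane,KL}. For a sequence with $\inf d_s>0$, the form $Q_L$ is bounded on $\ell^2$; moreover $\lambda(L)>0$ if $L>2\pi D^+$, and $\lambda(L)=0$ if $L<2\pi D^+$.

By \eqref{eq:lag}, the biases at $t=\pm L/2$ differ by $Q_L(\varphi)$. Thus $\mathcal E(L)\ge\lambda(L)/2$. For real $\varphi$ we have $\langle\T\rangle_0=0$ and $|f|$ is even, so the largest bias is exactly $Q_L(\varphi)/2$. The form $Q_L$ has a real symmetric matrix, so its infimum may be taken over real vectors. It is bounded, so these may be taken in the dense subspace $\D_c$. Hence $\mathcal E(L)=\lambda(L)/2$. In summary:

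\begin{result}\label{res:mean}
If $\inf d_s=0$, then $\mathcal E(L)=0$ for all $L$. If $\inf d_s>0$, then $\mathcal E(L)=\lambda(L)/2$, which vanishes for $L<2\pi D^+$ and is positive for $L>2\pi D^+$.
\end{result}

A small bias does not make a good clock: the two-level states above have $\Delta T(0)\ge1/d_s$. We next control the dispersion as well.

\subsection{Nearly equidistant blocks of levels}\label{sec:blocks}

In this subsection and the next, the spectrum is regular and $E_s=O(s^p)$ for some $p$. The growth condition is automatic unless $\rho_\infty=0$. Fix an integer $M\ge8$. Given an index $m$, put
\begin{equation}\label{eq:n}
 \rho=\rho_m,\qquad n=M\lceil\rho\rceil,\qquad B=\{s\in\mathbb Z:|s-m|\le Mn\}.
\end{equation}
We claim that there are arbitrarily large $m$ such that $B$ lies in the range where the spacings are monotone, and
\begin{equation}\label{eq:block}
 |\rho_s-\rho|\le\frac{\rho}{Mn}\quad(s\in B),\qquad
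 \sum_{s\notin B}\frac1{(E_s-E_m)^2}\le\frac{C_0\rho^2}{Mn}.
\end{equation}
Here $C_0$ depends only on the spectrum. The second bound holds for any part of the sum on which
\begin{equation}\label{eq:lin}
 |E_s-E_m|\ge c\,|s-m|/\rho
\end{equation}
with a constant $c>0$ depending only on the spectrum. There are three cases.

Suppose $0<\rho_\infty<\infty$. Then $n$ stays bounded as $m\to\infty$, so the first bound holds for all large $m$. The spacings are bounded above and below, so \eqref{eq:lin} holds for all $s$.

Suppose $\rho_\infty=0$. Then the spacings are eventually non-decreasing, and $n=M$ for large $m$. Since $d_s=O(s^p)$, there are arbitrarily large $k$ with $d_{4k}\le4^{p+1}d_k$. The range $[2k,4k]$ contains $\lfloor2k/(2M^2+1)\rfloor$ disjoint blocks of $2M^2+1$ indices. On one of them $\log d_s$ varies by $O(M^2/k)$. We take this block as $B$, and the first bound follows for large $k$. For $s\ge k$ we have $|E_s-E_m|\ge|s-m|d_k$. For $s<k$ we have $E_m-E_s\ge(m-k)d_k\ge(m-s)d_k/2$. Since $d_k\ge4^{-p-1}/\rho$, this gives \eqref{eq:lin} for all $s$.

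Suppose $\rho_\infty=\infty$, and put $\varrho(x)=\rho_s$ on $[E_s,E_{s+1})$. This function is eventually non-decreasing, and $\varrho(x)/x\to0$ by \eqref{eq:rhoE}. Hence there are arbitrarily large $X$ with $\varrho(4X)\le4\varrho(X)$. Divide $[X,2X]$ into $\lceil\sqrt{X\varrho(X)}\rceil$ equal intervals. Their length tends to infinity. On one of them, say $I$, the function $\varrho$ varies by at most $4\sqrt{\varrho(X)/X}$, which tends to zero. Let $E_m$ be a level nearest the center of $I$. Since $Mn\le2M^2\rho$, for large $X$ all levels indexed by $B$ lie in $I$, and the first bound follows. For large $X$ we also have $\varrho\le4\rho$ on $[E_0,4X]$, so \eqref{eq:lin} holds when $E_s\le2E_m$. The remaining levels contribute at most $4\sum_{E_s>2X}E_s^{-2}$ to the sum. This tends to zero, whereas $\rho^2/(Mn)\ge\rho/(2M^2)\to\infty$. The claim is proved.

\subsection{Clock states and their variance}\label{sec:states}

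Fix $\eps\in(0,1)$. By cutting off and rescaling a Gaussian, choose a real even $g\in C_c^\infty(-1,1)$ with
\begin{equation}\label{eq:g}
 \|g\|_{L^2}=1,\qquad \|g'\|_{L^2}\|xg\|_{L^2}<\tfrac12+\tfrac\eps2 .
\end{equation}
Take a block satisfying \eqref{eq:block}, and define
\begin{equation}\label{eq:state}
 g_j=\frac1{\sqrt n}\,g\Big(\frac{j-m-\frac12}{n}\Big),\qquad
 u=\sum_j(-1)^{j-m}g_j\ket j,\qquad \varphi=\frac u{\|u\|}.
\end{equation}
The support lies in $J=\{m-n+1,\dots,m+n\}$. The reflection $j\mapsto2m+1-j$ reverses the sign of $u_j$, so $\varphi\in\D_c$.

Let $P=2\pi\rho$ and consider the times
\begin{equation}\label{eq:times}
 t=\tau+kP,\qquad |\tau|\le(1-\eps)P/2,\qquad k\in\mathbb Z,\quad |k|\le1/\eps .
\end{equation}
Below, $C$ and the implied constants may depend on $\eps$, $g$ and the spectrum, but not on $M$, $m$ or $t$. We write $\nabla$ for the forward difference, and we use $n\ge M$ repeatedly.

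Put $\theta=\tau/\rho$ and $a_j=E_j-E_m-(j-m)/\rho$. The vector $w=e^{itE_m}\U_tu$ has coefficients
\begin{equation}
 w_j=(-e^{-i\theta})^{j-m}h_j,\qquad h_j=g_je^{-ita_j}.
\end{equation}
By \eqref{eq:block}, $|\nabla a_j|\le2/(\rho Mn)$ on $B$. Since $|t|\le C\rho$, consecutive values of $e^{-ita_j}$ differ there by at most $C/(Mn)$. Comparing sums with integrals gives $\|u\|=1+O(1/n)$, together with
\[
 \|(\nabla g_j)\|=n^{-1}\big(\|g'\|_{L^2}+O(1/n)\big),\qquad \|(\nabla^2g_j)\|=O(n^{-2}).
\]
The product rule and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:h}
 \|\nabla h\|\le\frac{\|g'\|_{L^2}+C/M}{n},\qquad
 \|\nabla^2h\|\le\frac C{Mn},\qquad
 \sum_j|\nabla h_j|\le\frac C{\sqrt n}.
\end{equation}
Sums of consecutive powers of $-e^{-i\theta}$ are bounded by $1/\sin(\eps\pi/2)$. Summation by parts therefore bounds every partial sum of $w$ by $C/\sqrt n$. A second summation by parts gives, for any sequence $c_j$,
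\begin{equation}\label{eq:abel}
 \Big|\sum_jc_jw_j\Big|\le\frac C{\sqrt n}\Big(\max_J|c|+\operatorname{Var}_Jc\Big),
\end{equation}
where $\operatorname{Var}_J$ is the total variation on $J$. We now estimate $(\T-\tau)w$ in three steps.

First, consider the operator for equally spaced levels on $\ell^2(\mathbb Z)$,
\[
 (\T_0v)_s=i\rho\sum_{j\ne s}\frac{v_j}{s-j}.
\]
Let $[\xi]\in(-\pi,\pi]$ denote $\xi$ modulo $2\pi$. Since $\sum_{l\ge1}(-1)^l\sin(l\xi)/l=-\xi/2$ for $|\xi|<\pi$, the operator $\T_0$ is the Fourier multiplier with value $\rho[\xi]$ on the wave $(-e^{-i\xi})^j$. Write $h_j=(2\pi)^{-1/2}\int_{-\pi}^\pi\hat h(\xi)e^{-i\xi(j-m)}d\xi$. Then
\[
 \|(\T_0-\tau)w\|=\rho\,\big\|([\theta+\xi]-\theta)\hat h\big\|_{L^2}.
\]
For $|\xi|<\eps\pi$ we have $[\theta+\xi]-\theta=\xi$. Consequently
\[
 |[\theta+\xi]-\theta|\le|e^{i\xi}-1|+C|e^{i\xi}-1|^2\qquad(|\xi|\le\pi).
\]
Parseval's identity and \eqref{eq:h} yield
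\begin{equation}\label{eq:one}
 \|(\T_0-\tau)w\|\le\rho\big(\|\nabla h\|+C\|\nabla^2h\|\big)
 \le\frac\rho n\Big(\|g'\|_{L^2}+\frac CM\Big).
\end{equation}

Second, let $s\in B$. Then $(\T w-\T_0w)_s=i\sum_jc_jw_j$, where $c_s=0$ and
\[
 c_j=\frac{r_j-\rho}{s-j},\qquad r_j=\frac{s-j}{E_s-E_j}\qquad(j\ne s).
\]
The number $r_j$ is the harmonic mean of the densities between $s$ and $j$. So $|r_j-\rho|\le\rho/(Mn)$, and $r_j$ is monotone in $j$ on either side of $s$, as is $1/(s-j)$. The maximum and variation of $c$ are thus at most $C\rho/(Mn)$. Applying \eqref{eq:abel} to each of the $2Mn+1$ indices in $B$ gives
\begin{equation}\label{eq:two}
 \sum_{s\in B}|(\T w-\T_0w)_s|^2\le\frac{C\rho^2}{Mn^2}.
\end{equation}

Third, let $s\notin B$, so that $w_s=0$. For $j\in J$ we have $|E_j-E_m|\le2n/\rho$, while $|E_s-E_m|\ge Mn/(2\rho)\ge4n/\rho$. Hence $c_j=1/(E_s-E_j)$ is monotone on $J$ and bounded by $2/|E_s-E_m|$. By \eqref{eq:abel} and \eqref{eq:block},
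\begin{equation}\label{eq:three}
 \sum_{s\notin B}|(\T w)_s|^2\le\frac Cn\sum_{s\notin B}\frac1{(E_s-E_m)^2}\le\frac{C\rho^2}{Mn^2}.
\end{equation}

Combining \eqref{eq:one}--\eqref{eq:three} and normalizing, we find for large $M$
\begin{equation}\label{eq:err}
 \Delta T(t)\le\|(\T-\tau)\U_t\varphi\|\le\frac\rho n\Big(\|g'\|_{L^2}+\frac C{\sqrt M}\Big).
\end{equation}
By \eqref{eq:n}, the prefactor $\rho/n$ is at most $\min\{1,\rho\}/M$. On $J$ we have $E_j-E_m=(j-m-\frac12)/\rho+O(1/\rho)$, and therefore
\begin{equation}\label{eq:dH}
 \Delta H\le\|(\Ham-E_m)\varphi\|\le\frac n\rho\Big(\|xg\|_{L^2}+\frac CM\Big).
\end{equation}
Equations \eqref{eq:g}, \eqref{eq:err} and \eqref{eq:dH} bound $\Delta T(t)\Delta H$ by $\frac12+\frac\eps2+CM^{-1/2}$. In the other direction, \eqref{eq:comm}, the Cauchy--Schwarz inequality and \eqref{eq:abel} with $c_j=1$ give
\[
 2\Delta T(t)\Delta H\ge1-|f(t)|^2\ge1-C/M .
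\]
It remains to take $M$ large. In summary:

\begin{result}\label{res:clock}
Let the spectrum be regular and of polynomial growth, and let $\eps\in(0,1)$. There are arbitrarily large $m$, and unit vectors $\varphi\in\D_c$, such that with $P=2\pi/d_m$,
\begin{equation}\label{eq:main}
 \|(\T-\tau)\U_t\varphi\|\le\eps\min\{1,P\},\qquad
 \big|\Delta T(t)\Delta H-\tfrac12\big|\le\eps
\end{equation}
for all $t=\tau+kP$ with $|\tau|\le(1-\eps)P/2$ and integer $|k|\le1/\eps$.
\end{result}

The error in the uncertainty product cannot be made zero. If $\varphi\in\D_c$ had $\Delta T(0)\Delta H=1/2$, equality in the Cauchy--Schwarz inequality would make $\T\varphi$ a linear combination of $\varphi$ and $\Ham\varphi$. It would then have finite support. The rational function $\sum_j\varphi_j/(z-E_j)$ would have infinitely many zeros, which forces $\varphi=0$.

Taking $k=0$ in Result~\ref{res:clock} gives $L_*\ge2\pi\rho_\infty$. If $\rho_\infty$ is finite, then $\inf d_s>0$ and $D^+=\rho_\infty$, so Result~\ref{res:mean} and \eqref{eq:mse} give the opposite inequality. Restoring $\hbar$, we have the following.

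\begin{result}\label{res:run}
For every regular spectrum, the running time is
\[
 L_*=\frac{2\pi\hbar}{\lim_{s\to\infty}(E_{s+1}-E_s)}\in[0,\infty].
\]
\end{result}

\section{Self-adjointness of the clock observable}\label{sec:sa}

An infinite running time requires an unbounded $\T$, which is the case in which self-adjointness is in question. By \eqref{eq:adm}, every $\varphi\in\ell^2$ satisfies $\sum_s|\varphi_s|/E_s<\infty$, so each series $(\K\varphi)_s$ converges absolutely. Testing against the basis vectors shows that
\begin{equation}
 \D_{\T^*}=\{\varphi\in\ell^2:\K\varphi\in\ell^2\},\qquad \T^*\varphi=i\K\varphi .
\end{equation}
The deficiency indices are $n_\pm=\dim\ker(\T^*\mp i)$. The operator $\T$ is essentially self-adjoint if and only if both vanish, and it has a self-adjoint extension if and only if they are equal \cite{RS}. Regularity is not assumed until Section~\ref{sec:slow}.

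\subsection{Deficiency indices}

Let $\varphi\in\D_{\T^*}$. For a finitely supported real sequence $\gamma_s$, symmetrizing in $s$ and $j$ gives
\begin{equation}\label{eq:sym}
 2\operatorname{Re}\sum_s\gamma_s\bar\varphi_s(\K\varphi)_s
 =\sum_{s\ne j}\frac{\gamma_s-\gamma_j}{E_s-E_j}\,\bar\varphi_s\varphi_j .
\end{equation}
The double series converges absolutely, because only finitely many rows and columns occur.

Fix a real $x$ outside the spectrum. Take $\gamma_s=\chi_R(E_s)/(x-E_s)$, where $\chi_R$ equals $1$ up to $R$, equals $0$ beyond $2R$, and is linear in between. For $s<j$,
\[
 \frac{\gamma_s-\gamma_j}{E_s-E_j}
 =\frac{\chi_R(E_s)}{(x-E_s)(x-E_j)}
 +\frac{\chi_R(E_s)-\chi_R(E_j)}{E_s-E_j}\cdot\frac1{x-E_j}.
\]
The difference quotient of $\chi_R$ is bounded by $1/R$ and vanishes unless $E_s<2R$. It is therefore bounded by $2/E_s$. The whole expression is then $O(1/(E_sE_j))$, uniformly in $R$, and dominated convergence applies to both sides of \eqref{eq:sym}. With $F_\varphi(x)=\sum_s\varphi_s/(x-E_s)$, the limit $R\to\infty$ reads
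\begin{equation}\label{eq:key}
 |F_\varphi(x)|^2=\sum_s\frac{|\varphi_s|^2}{(x-E_s)^2}
 +2\operatorname{Re}\sum_s\frac{\bar\varphi_s(\K\varphi)_s}{x-E_s}.
\end{equation}
Put $x=-y$, multiply by $y$, and let $y\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:bdry}
 \operatorname{Im}\langle\varphi,\T^*\varphi\rangle=-\frac12\lim_{y\to\infty}y\,|F_\varphi(-y)|^2 .
\end{equation}

The right side is never positive, so $n_+=0$. On $\ker(\T^*+i)$, polarizing \eqref{eq:bdry} gives
\[
 y\,\overline{F_\varphi(-y)}F_\psi(-y)\longrightarrow2\langle\varphi,\psi\rangle .
\]
The modulus of the left side tends to $2\|\varphi\|\|\psi\|$. Thus any two vectors of the kernel are parallel. In summary, $(n_+,n_-)$ is either $(0,0)$ or $(0,1)$.

\subsection{Rapidly growing spectra}

We show that $n_-=1$ forces $\sum_{s\ge1}E_s/s^2<\infty$. Let $\K\varphi=-\varphi$ with $\|\varphi\|=1$. Since the left side of \eqref{eq:key} is non-negative,
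\begin{equation}\label{eq:ineq}
 \sum_s\frac{|\varphi_s|^2}{(x-E_s)^2}\ge2\sum_s\frac{|\varphi_s|^2}{x-E_s}.
\end{equation}
Let $X$ be large and $x\in[2X,3X]$. With $\sum'$ running over the levels in $[X,4X]$, put
\[
 \mu_X={\sum}'|\varphi_s|^2,\qquad
 A(x)={\sum}'\frac{|\varphi_s|^2}{(x-E_s)^2},\qquad
 S(x)={\sum}'\frac{|\varphi_s|^2}{E_s-x}.
\]
The other levels contribute at most $X^{-2}$ to the left side of \eqref{eq:ineq}. On the right side, those below $X$ contribute at least $(2-o(1))/(3X)$, and those above $4X$ contribute $o(1/X)$. Hence, for large $X$,
\begin{equation}\label{eq:AS}
 A(x)+2S(x)\ge\frac1{2X}.
\end{equation}

Boole's identity \cite{Boole} states that, for a finite sum such as $S$ with non-negative weights of total mass $\mu_X$, the set $\{S>\lambda\}$ has measure $\mu_X/\lambda$ for each $\lambda>0$. Since $\mu_X\to0$, the set $\{S>1/(8X)\}$ has measure at most $X/4$ for large $X$. Remove it from $[2X,3X]$.

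Let $N(x)=\#\{s:E_s\le x\}$. Remove also an interval of radius $X/(8N(4X))$ around each level in $[X,4X]$. The remaining set $G$ has measure at least $X/2$, and $A\ge1/(4X)$ on $G$ by \eqref{eq:AS}. Integrating each term of $A$ outside its own interval, we find
\begin{equation}
 \frac18\le\int_GA(x)\,dx\le\frac{16\,\mu_XN(4X)}X .
\end{equation}
Now $\sum_k\mu_{2^k}\le3$. Summing over large $X=2^k$ shows that $\sum_k2^k/N(2^{k+2})$ converges. Since $N$ is non-decreasing,
\[
 \sum_{s\ge1}\frac{E_s-E_0}{s(s+1)}=\sum_{j\ge0}\frac{d_j}{j+1}=\int_{E_0}^\infty\frac{dx}{N(x)}<\infty .
\]
In summary, $\T$ is essentially self-adjoint whenever $\sum_{s\ge1}E_s/s^2=\infty$.

\subsection{Slowly growing spectra}\label{sec:slow}

Now let the spectrum be regular, with $\sum_{s\ge1}E_s/s^2<\infty$. The spacings must then be eventually non-increasing. Finitely many rows and columns of $\T$ form a bounded symmetric operator, so deleting finitely many levels does not affect essential self-adjointness. We may therefore assume $d_0\ge d_1\ge\cdots$. Consider
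\begin{equation}\label{eq:phi}
 \varphi_s=\frac{d_s}{\sqrt{E_s}} .
\end{equation}
Since $d_s\le E_s/s$, this vector is in $\ell^2$. Moreover,
\begin{equation}\label{eq:pi}
 \sqrt y\,|F_\varphi(-y)|\ge\sqrt y\int_{E_0}^\infty\frac{dx}{\sqrt x\,(x+y)}\longrightarrow\pi .
\end{equation}
If we show that $\K\varphi\in\ell^2$, then \eqref{eq:bdry} and \eqref{eq:pi} imply that $\T^*$ is not symmetric, so that $n_-=1$.

Fix $s\ge1$ and put $b_j=|E_j-E_s|$. The main task is to bound the quadrature error
\begin{equation}
 e_s=\lim_{Q\to\infty}\Bigg(\sum_{j<Q,\ j\ne s}\frac{d_j}{E_j-E_s}-\log\frac{b_Q}{b_0}\Bigg).
\end{equation}
Let $\Psi=\Gamma'/\Gamma$. The relation $\Psi(r+1)-\Psi(r)=1/r$ gives
\[
 \frac{d_j}{b_j}=
 \begin{cases}
 \Psi(\rho_jb_{j+1})-\Psi(\rho_jb_j),&j>s,\\
 \Psi(1+\rho_jb_j)-\Psi(1+\rho_jb_{j+1}),&j<s.
 \end{cases}
\]
We sum these relations and group the terms with the same $b_j$. The two terms $\Psi(1)$ cancel, leaving
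\begin{align*}
 \sum_{j<Q,\ j\ne s}\frac{d_j}{E_j-E_s}
 ={}&\Psi(\rho_{Q-1}b_Q)-\Psi(1+\rho_0b_0)\\
 &-\sum_{j=1}^{s-1}\big[\Psi(1+vb_j)\big]_{v=\rho_{j-1}}^{v=\rho_j}
 -\sum_{j=s+1}^{Q-1}\big[\Psi(vb_j)\big]_{v=\rho_{j-1}}^{v=\rho_j}.
\end{align*}
Similarly,
\[
 \log\frac{b_Q}{b_0}=\log(\rho_{Q-1}b_Q)-\log(\rho_0b_0)-\sum_{j=1}^{Q-1}\big[\log v\big]_{v=\rho_{j-1}}^{v=\rho_j}.
\]
Subtracting, and using $\Psi(r)-\log r\to0$ as $r\to\infty$, we get
\begin{equation}\label{eq:es}
 e_s=\log(\rho_0b_0)-\Psi(1+\rho_0b_0)
 +\sum_{j\ge1}\int_{\rho_{j-1}}^{\rho_j}\kappa_j(vb_j)\,\frac{dv}v ,
\end{equation}
where $\kappa_j(r)=1-r\Psi'(1+r)$ for $j\le s$ and $\kappa_j(r)=1-r\Psi'(r)$ for $j>s$.

The series $\Psi'(r)=\sum_{l\ge0}(r+l)^{-2}$ gives
\[
 \frac1{1+r}\le\Psi'(1+r)\le\frac1r\le\Psi'(r)\le\frac1r+\frac1{r^2}.
\]
For $j\le s$ this implies $|\kappa_j(r)|\le1/(1+r)$. For $j>s$ the argument satisfies $r=vb_j\ge\rho_{j-1}d_{j-1}=1$, so $|\kappa_j(r)|\le1/r\le2/(1+r)$. In particular the series in \eqref{eq:es} converges absolutely, and the limit defining $e_s$ exists. Since $\log r\le\Psi(1+r)\le\log(1+r)$, we obtain
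\begin{equation}\label{eq:z}
 |e_s|\le\frac{d_0}{E_s-E_0}+2z_s,\qquad
 z_s=\sum_{j\ge1}\int_{\rho_{j-1}}^{\rho_j}\frac{dv}{v\,(1+v|E_s-E_j|)}.
\end{equation}

We now sum over $s$. For $v\le\rho_j$,
\begin{equation}
 \sum_s\frac{d_s}{(1+v|E_s-E_j|)^2}\le d_j+\int_{\mathbb R}\frac{dx}{(1+v|x|)^2}\le\frac3v .
\end{equation}
Here a term with $s<j$ is bounded by the integral over $[E_s,E_{s+1}]$. A term with $s>j$ is bounded by the integral over $[E_{s-1},E_s]$, because $d_s\le d_{s-1}$. Minkowski's inequality gives
\begin{equation}
 \Big(\sum_sd_sz_s^2\Big)^{1/2}\le\sqrt3\int_{\rho_0}^\infty v^{-3/2}\,dv<\infty .
\end{equation}
By \eqref{eq:rhoE}, $1/E_s=O(d_s)$. Together with \eqref{eq:z} and \eqref{eq:adm}, this proves
\begin{equation}\label{eq:el2}
 \sum_{s\ge1}\frac{e_s^2}{E_s}<\infty .
\end{equation}

To pass from $e_s$ to $\K\varphi$, use
\[
 \frac{\sqrt{E_s}}{\sqrt x\,(E_s-x)}=\frac1{E_s-x}+q(x),\qquad
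 q(x)=\frac1{\sqrt x\,(\sqrt{E_s}+\sqrt x)}.
\]
The function $q$ is positive and decreasing, and $d_j\le d_0$. Hence $\sum_{j<Q,\,j\ne s}d_jq(E_j)$ differs by at most $d_0q(E_0)\le d_0/\sqrt{E_s}$ from
\[
 \int_{E_0}^{E_Q}q(x)\,dx=2\log\frac{\sqrt{E_s}+\sqrt{E_Q}}{\sqrt{E_s}+\sqrt{E_0}} .
\]
Letting $Q\to\infty$, we arrive at
\begin{equation}
 \sqrt{E_s}\,(\K\varphi)_s=-e_s+\log\frac{\sqrt{E_s}-\sqrt{E_0}}{\sqrt{E_s}+\sqrt{E_0}}+O(E_s^{-1/2}).
\end{equation}
Thus $(\K\varphi)_s=-e_s/\sqrt{E_s}+O(1/E_s)$, which is square summable by \eqref{eq:el2} and \eqref{eq:adm}. This completes the proof that $n_-=1$. In summary, the three subsections give:

\begin{result}\label{res:sa}
For every spectrum satisfying \eqref{eq:adm}, the deficiency indices of $\T$ are $(0,0)$ or $(0,1)$. They are $(0,0)$, so that $\T$ is essentially self-adjoint, if
\begin{equation}\label{eq:crit}
 \sum_{s\ge1}\frac{E_s}{s^2}=\infty .
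\end{equation}
If the spectrum is regular and the series converges, they are $(0,1)$, and $\T$ has no self-adjoint extension.
\end{result}

The argument in \cite{Gal} deduces that $\T^*$ is symmetric by interchanging the two sums in $\langle\varphi,\T^*\varphi\rangle$. The absolute convergence established there concerns the outer sum only, and not the double series. For the real vector \eqref{eq:phi}, the interchange reverses the sign of a nonzero number.

Regularity cannot be dropped from the last part of Result~\ref{res:sa}. Start from any spectrum for which the series converges, and add levels $E_s+\delta_s$ with $0<\delta_s<d_s/2$. The series for the new spectrum still converges. Write the new time operator as $\mathsf D+\mathsf V$, where $\mathsf D$ consists of the $2\times2$ blocks of the pairs, with eigenvalues $\pm1/\delta_s$. Each of the two columns of $\mathsf V$ belonging to the $s$th pair has squared norm at most $\nu_s=8\sum_{j\ne s}(E_s-E_j)^{-2}$. Choose the $\delta_s$ so that $2\sum_s\delta_s^2\nu_s<1$. Then $\mathsf V\mathsf D^{-1}$ has Hilbert--Schmidt norm less than one, and $\mathsf D+\mathsf V$ is essentially self-adjoint by the Kato--Rellich theorem \cite{RS}.

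\section{Quantum clocks}\label{sec:ex}

Consider the power laws $E_s=as^\alpha+b$ with $a>0$ and $\alpha>1/2$. Consider also the spectra $E_s=(s+s_0)/\log^\beta(s+s_0)$ with $\beta>0$ and $s_0$ large. All are regular, and Results~\ref{res:run} and \ref{res:sa} give the following.

\begin{center}
\begin{tabular}{lll}
\hline
Spectrum & $L_*$ & Operator $\T$\\
\hline
$\alpha>1$ & $0$ & bounded\\
$\alpha=1$ & $2\pi\hbar/a$ & bounded\\
$0<\beta\le1$ & $\infty$ & unbounded, essentially self-adjoint\\
$\beta>1$ & $\infty$ & no self-adjoint extension\\
$1/2<\alpha<1$ & $\infty$ & no self-adjoint extension\\
\hline
\end{tabular}
\end{center}

The last row answers the question in \cite{HT} in the negative. The third row supplies the unbounded self-adjoint examples whose absence was noted in \cite{Arai,HT}. It also shows that a self-adjoint characteristic clock can run for an arbitrarily long time.

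For the harmonic oscillator, $P$ is the classical period and $\U_P$ is a phase, so \eqref{eq:main} holds for every integer $k$. We recover the phase clock of \cite{GW}. For a particle in a box, $L_*=0$, so every window of fixed length carries an error that no state can remove. Result~\ref{res:clock} still applies. At high energy, the box is a clock of short period $P$ whose error is an arbitrarily small fraction of $P$.

For $E_s=(s+1)^{2/3}$, the differences $E_1-E_0=2^{2/3}-1$ and $E_7-E_0=3$ are incommensurate. The time invariant set of \cite{FG} is then $\{0\}$, and yet $L_*=\infty$.

The same growth occurs for a particle bouncing on a hard floor in a uniform gravitational field. Its energies are proportional to the zeros of $\operatorname{Ai}(-x)$, which grow like $s^{2/3}$. Their spacings decrease, by Sturm's comparison theorem for $y''+xy=0$. The characteristic time operator of this system therefore has infinite running time and no self-adjoint extension.

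Such an operator still defines a measurement. By Result~\ref{res:sa}, the closure of $\T$ is always maximal symmetric. It thus has a unique generalized spectral measure \cite[Appendix I]{AG}. This is a positive-operator-valued measure whose first and second moments in $\varphi\in\D_\T$ are $\langle\varphi,\T\varphi\rangle$ and $\|\T\varphi\|^2$. It is projection valued exactly when $\T$ is essentially self-adjoint. In either case, Chebyshev's inequality applies to \eqref{eq:main}. A \emph{single} measurement at any of the times \eqref{eq:times} returns $\tau$ to within $\sqrt\eps\min\{1,P\}$, with probability at least $1-\eps$.

\section{Discussion}\label{sec:disc}

The restriction to a neighborhood of $\mathscr T$ was interpreted in \cite{FG} as a limit on the measurement of time with the characteristic operator. For regular spectra of polynomial growth, Result~\ref{res:clock} shows that it comes from the choice of state. By \eqref{eq:lag}, the state need not return to the canonical domain. It is enough that $|f(t)|$ remain small, and the wave packets \eqref{eq:state} achieve this for almost a whole period. They also give the small dispersion required by Garrison and Wong, and they approach the uncertainty bound without any projection of $\T$.

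The limits that remain are set by the spacings. The running time is finite exactly when the limiting spacing is nonzero. Even when it is infinite, the state must be chosen for the required window and accuracy, since $\langle\T\rangle_t$ is bounded in $t$ for each $\varphi\in\D_c$. If the levels crowd quickly enough to violate \eqref{eq:crit}, the clock observable ceases to be self-adjoint and is described by a positive-operator-valued measure.

We have treated non-degenerate Hamiltonians only. Result~\ref{res:mean}, the bound on the deficiency indices and the sufficiency of \eqref{eq:crit} hold for all of them under \eqref{eq:adm}. For irregular spectra we have not determined the running time or a necessary and sufficient condition for self-adjointness. The example with close pairs shows that such a condition must involve more than the growth of the energies.

\end{document}
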